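\documentclass[11pt]{amsart}

\usepackage{geometry,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[The fractional Cheeger constant as a limit of eigenvalues]{The fractional Cheeger constant as a limit of eigenvalues: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brasco, Lindgren and Parini proved that the $s$-Cheeger constant of a bounded Lipschitz set $\Omega\subset\R^N$ is the sharp $W^{s,1}$ Poincar\'e constant, and also the limit of the first eigenvalue of the fractional $p$-Laplacian as $p$ tends to $1$. We deduce both facts from one two-sided inequality, proved by convolution and H\"older's inequality. No embedding, compactness or density theorem for fractional Sobolev spaces is used. The argument only requires $\mathcal{H}^{N-s}(\partial\Omega)=0$, and for Lipschitz sets it gives a rate of convergence.
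\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Aim and results of the paper}
Fix $N\ge1$ and $s\in(0,1)$. For $1\le p<\infty$, a measurable function $u$ and a measurable set $E$, write
\[
[u]_{s,p}^p=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy,\qquad P_s(E)=[1_E]_{s,1}.
\]
The {\it $s$-Cheeger constant} and the {\it first fractional eigenvalue} \cite{BLP,LL} of a nonempty, open and bounded set $\Omega\subset\R^N$ are
\[
h_s(\Omega)=\inf_{E\subset\Omega,\ |E|>0}\frac{P_s(E)}{|E|},\qquad
\lambda^s_{1,p}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^p_{s,p}}{\|u\|_p^p},
\]
where $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. A set attaining $h_s(\Omega)$ is an {\it $s$-Cheeger set}. Our purpose is to give a short proof of the following result.

\begin{teo}
\label{teo:main}
Let $\Omega\subset\R^N$ be nonempty, open and bounded. If $\Omega$ is Lipschitz, or more generally if $\mathcal{H}^{N-s}(\partial\Omega)=0$, then
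\[
\lim_{p\to1^+}\lambda^s_{1,p}(\Omega)=h_s(\Omega)=\lambda^s_{1,1}(\Omega).
\]
\end{teo}

For Lipschitz sets, these identities are due to Brasco, Lindgren and Parini \cite[Theorems 7.1 and 5.8]{BLP}. They bound the limit from below by extracting a convergent sequence of eigenfunctions. This relies on an embedding of $W^{s,p}$ into $W^{s/2,1}$, a Nikolskii-type estimate, the Riesz--Fr\'echet--Kolmogorov theorem and the fractional Sobolev inequality. For the bound from above, they solve a relaxed problem with $p=1$ and push its solution inside $\Omega$ by the diffeomorphisms of Littig and Schuricht \cite{LS}. None of these tools is needed here.

Among later works, \cite{BEMP} takes the theorem as an input in the study of torsion functions. In \cite{Bu} a related limit is treated by compactness, with $s$ replaced by $s+N-N/p$. The relaxed problem with $p=1$ is studied for abstract perimeters in \cite{FPSS}. Lower bounds for fractional eigenvalues by Cheeger constants (when $s\,p>N$) and by a capacitary inradius are given in \cite{CP} and \cite{BT}, respectively. We have not found in the literature a proof of Theorem \ref{teo:main} that avoids compactness, nor a rate of convergence.

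\vskip.2cm
Our model is the local case. There, the lower bound follows by applying the coarea formula to $|u|^p$ and then H\"older's inequality \cite{C,LW,KF}. In the fractional case the second step fails, because it involves the measure $|z|^{-N}dz$, which has infinite mass. {\it The remedy is to use a mollification of $|u|^p$.} Its increments are bounded both by those of $u$ and by those of the mollifier, and the latter bound makes up for the infinite mass. The price is a slight enlargement of $\Omega$. Symmetrically, mollifying a characteristic function gives an upper bound, at the price of slightly shrinking $\Omega$. Both changes are harmless, since $\partial\Omega$ can be covered by balls of arbitrarily small total $s$-perimeter. Cutting away a covering of the boundary is a familiar device for the classical perimeter, see \cite{Sc,CLT}.

\subsection{Open problems}
For Lipschitz sets we obtain an error of order at most $(p-1)\,|\log(p-1)|$. We do not know whether the logarithm is necessary. We also leave aside the identification of the limit when $\mathcal{H}^{N-s}(\partial\Omega)>0$.

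\subsection{Plan of the paper}
Section \ref{sec:per} contains two standard facts on $P_s$ and the lemma on removing balls. In Section \ref{sec:eig} we bound the eigenvalue from both sides and prove Theorem \ref{teo:main}. The rate of convergence and the dual formula for $h_s$ from \cite{BLP} are derived in Section \ref{sec:cons}. The other results of \cite{BLP}, on eigenfunctions and on the regularity of $s$-Cheeger sets, are not discussed.

\section{The $s$-perimeter and the Cheeger constant}
\label{sec:per}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and we put $B_r=B_r(0)$ and $\omega_N=|B_1|$. The sets $\Omega$ and $G$ are always nonempty, open and bounded. With the notation $D_zu(x)=u(x+z)-u(x)$, we have
\begin{equation}
\label{increments}
[u]_{s,p}^p=\int_{\R^N}\left(\frac{\|D_zu\|_p}{|z|^s}\right)^p\frac{dz}{|z|^N}.
\end{equation}
Since $\|D_z1_{B_1}\|_1\le C_N\min\{1,|z|\}$, the number $P_s(B_1)$ is finite. By scaling, a ball of radius $r$ has $s$-perimeter $P_s(B_1)\,r^{N-s}$. In particular $h_s(G)<\infty$.

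The first lemma is the usual consequence of Visintin's coarea formula \cite{Vi}. It is also the first part of \cite[Theorem 5.8]{BLP}.

\begin{lm}
\label{lm:coarea}
If $v\in L^1(\R^N)$ vanishes outside $G$, then
\[
h_s(G)\,\|v\|_1\le [v]_{s,1}.
\]
In case of equality, for almost every $t>0$ the set $E_t=\{|v|>t\}$ is either negligible or an $s$-Cheeger set of $G$.
\end{lm}

\begin{proof}
We have $|v(x)-v(y)|\ge\big||v(x)|-|v(y)|\big|=\int_0^\infty|1_{E_t}(x)-1_{E_t}(y)|\,dt$. By Tonelli's theorem,
\[
[v]_{s,1}\ge\int_0^\infty P_s(E_t)\,dt\ge h_s(G)\int_0^\infty|E_t|\,dt=h_s(G)\,\|v\|_1.
\]
Equality forces $P_s(E_t)=h_s(G)\,|E_t|$ for almost every $t$.
\end{proof}

The second lemma says that small sets have a large ratio; compare \cite[Lemma 6.1]{DPV}.

\begin{lm}
\label{lm:volume}
If $0<|E|<\infty$, then
\[
\frac{P_s(E)}{|E|}\ge\omega_N\left(\frac{\omega_N}{2\,|E|}\right)^{\frac sN}.
\]
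In particular $h_s(\Omega)>0$.
\end{lm}

\begin{proof}
Define $R$ by $\omega_NR^N=2\,|E|$. Then $|B_R(x)\setminus E|\ge|E|$ for every $x$, so that
\[
P_s(E)\ge2\int_E\frac{|B_R(x)\setminus E|}{R^{N+s}}\,dx\ge\frac{2\,|E|^2}{R^{N+s}}=\frac{\omega_N}{R^s}\,|E|.\qedhere
\]
\end{proof}

We can now compare the effects of adding and of removing a few small balls.

\begin{lm}[Removing balls]
\label{lm:balls}
There are constants $m,C,\varepsilon_0>0$, depending only on $N$, $s$ and $h_s(\Omega)$, with the following property. If $U$ is a finite union of open balls $B_{r_i}(x_i)$ and $\sum_ir_i^{N-s}\le\varepsilon\le\varepsilon_0$, then some set $F\subset\Omega\setminus U$ satisfies
\[
|F|\ge m\qquad\mbox{ and }\qquad\frac{P_s(F)}{|F|}\le h_s(\Omega\cup U)+C\,\varepsilon.
\]
\end{lm}

\begin{proof}
By Lemma \ref{lm:volume} there is $m>0$ such that $|E|\ge2\,m$ whenever $P_s(E)/|E|\le h_s(\Omega)+1$. Let $\varepsilon_0=\min\{1,m/\omega_N\}$ and $G=\Omega\cup U$, and choose $E\subset G$ with
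\[
\frac{P_s(E)}{|E|}\le h_s(G)+\varepsilon\le h_s(\Omega)+1.
\]
We take $F=E\setminus U$. As $r_i\le1$, we have $|U|\le\omega_N\,\varepsilon\le m$, hence $|F|\ge m$. If $1_F$ takes different values at two points, then so does $1_E$ or the characteristic function of one of the balls. Therefore
\[
P_s(F)\le P_s(E)+P_s(B_1)\sum_ir_i^{N-s}\le\big(h_s(G)+\varepsilon\big)\big(|F|+\omega_N\,\varepsilon\big)+P_s(B_1)\,\varepsilon.
\]
Dividing by $|F|\ge m$ gives the claim.
\end{proof}

\section{The first eigenvalues and their limit}
\label{sec:eig}

Fix $\rho\in C^\infty_0(B_1)$ with $\rho\ge0$ and $\|\rho\|_1=1$. For $r>0$ we set
\[
\rho_r(x)=r^{-N}\rho(x/r),\qquad g_r(z)=\frac{\|D_z\rho_r\|_1}{|z|^s}.
\]
Then $g_r(z)=r^{-s}g_1(z/r)$ and $g_1(z)\le\min\{\|\nabla\rho\|_1\,|z|^{1-s},\,2\,|z|^{-s}\}$. Thus there is a constant $K=K(N,s)$ such that
\begin{equation}
\label{K}
\sup_{z\ne0}g_r(z)\le\frac K{r^s}\qquad\mbox{ and }\qquad\left(\int_{\R^N}\sqrt{g_r(z)}\,\frac{dz}{|z|^N}\right)^2\le\frac K{r^s}.
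\end{equation}
Both of the next estimates use the fact that an increment of a convolution can be placed on either factor:
\begin{equation}
\label{either}
D_z(w*\rho_r)=(D_zw)*\rho_r=w*(D_z\rho_r).
\end{equation}

\begin{prop}[A Cheeger inequality]
\label{prop:lower}
If $\Omega+B_r\subset G$, then for every $p\ge1$
\[
h_s(G)^{2p-1}\le p^p\left(\frac K{r^s}\right)^{p-1}\lambda^s_{1,p}(\Omega).
\]
\end{prop}

\begin{proof}
Let $u\in C^\infty_0(\Omega)$ with $\|u\|_p=1$. The function $v=|u|^p*\rho_r$ vanishes outside $G$, and $\|v\|_1=1$. For $0\le t\le1$, the convex combination $u_t=u+t\,D_zu$ of $u$ and $u(\cdot+z)$ satisfies $\|u_t\|_p\le1$. Hence, by H\"older's inequality,
\[
\big\|D_z(|u|^p)\big\|_1\le p\int_0^1\int_{\R^N}|u_t|^{p-1}\,|D_zu|\,dx\,dt\le p\,\|D_zu\|_p.
\]
Both $|u|^p$ and $\rho_r$ have unit $L^1$ norm, so \eqref{either} gives
\[
f(z):=\frac{\|D_zv\|_1}{|z|^s}\le\min\left\{p\,\frac{\|D_zu\|_p}{|z|^s},\ g_r(z)\right\}.
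\]
We now apply Lemma \ref{lm:coarea} to $v$, and H\"older's inequality to $f=(f^p)^{\frac1{2p-1}}\,(\sqrt f)^{\frac{2p-2}{2p-1}}$. By \eqref{increments} and \eqref{K},
\[
\begin{split}
h_s(G)^{2p-1}\le\left(\int_{\R^N}f\,\frac{dz}{|z|^N}\right)^{2p-1}
&\le\left(\int_{\R^N}f^p\,\frac{dz}{|z|^N}\right)\left(\int_{\R^N}\sqrt f\,\frac{dz}{|z|^N}\right)^{2p-2}\\
&\le p^p\,[u]^p_{s,p}\left(\frac K{r^s}\right)^{p-1}.
\end{split}
\]
It remains to take the infimum over $u$.
\end{proof}

\begin{prop}[A test function]
\label{prop:upper}
If $|F|>0$ and $F+B_r\subset\Omega$, then $\varphi=1_F*\rho_r$ belongs to $C^\infty_0(\Omega)$, and for every $p\ge1$
\[
\lambda^s_{1,p}(\Omega)\le\frac{[\varphi]^p_{s,p}}{\|\varphi\|_p^p}\le\left(\frac{K\,|\Omega|}{r^s\,|F|}\right)^{p-1}\frac{P_s(F)}{|F|}.
\]
\end{prop}

\begin{proof}
The first claim holds because $\mathrm{dist}(F,\R^N\setminus\Omega)\ge r$ and $\rho_r$ has compact support in $B_r$. From \eqref{either} and \eqref{K} we get
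\[
\|D_z\varphi\|_\infty\le\|D_z\rho_r\|_1\le\frac K{r^s}\,|z|^s\qquad\mbox{ and }\qquad\|D_z\varphi\|_1\le\|D_z1_F\|_1.
\]
Since $\|D_z\varphi\|_p^p\le\|D_z\varphi\|_\infty^{p-1}\|D_z\varphi\|_1$, formula \eqref{increments} gives $[\varphi]^p_{s,p}\le(K/r^s)^{p-1}P_s(F)$. Finally, $\|\varphi\|_p^p\ge|\Omega|^{1-p}\,\|\varphi\|_1^p=|\Omega|^{1-p}\,|F|^p$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
A Lipschitz boundary has finite $\mathcal{H}^{N-1}$ measure, so in either case $\mathcal{H}^{N-s}(\partial\Omega)=0$. Let $0<\varepsilon\le\varepsilon_0$. The compact set $\partial\Omega$ is contained in a finite union $U$ of open balls whose radii satisfy $\sum_ir_i^{N-s}\le\varepsilon$. Choose $r>0$ with $\partial\Omega+B_r\subset U$. A segment of length less than $r$ joining $\Omega$ to its complement meets $\partial\Omega$, and so it lies in $U$. Thus
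\[
\Omega+B_r\subset\Omega\cup U\qquad\mbox{ and }\qquad(\Omega\setminus U)+B_r\subset\Omega.
\]
The set $F\subset\Omega\setminus U$ of Lemma \ref{lm:balls} satisfies $|F|\ge m$ and
\[
h_s(\Omega)\le\frac{P_s(F)}{|F|}\le h_s(\Omega\cup U)+C\,\varepsilon\le h_s(\Omega)+C\,\varepsilon.
\]
Apply Proposition \ref{prop:lower} to $G=\Omega\cup U$ and Proposition \ref{prop:upper} to $F$. For every $p\ge1$ we obtain
\begin{equation}
\label{sandwich}
\frac1{p^p}\left(\frac{r^s}K\right)^{p-1}\big(h_s(\Omega)-C\,\varepsilon\big)_+^{2p-1}\le\lambda^s_{1,p}(\Omega)\le\left(\frac{K\,|\Omega|}{m\,r^s}\right)^{p-1}\big(h_s(\Omega)+C\,\varepsilon\big).
\end{equation}
Here $r$ does not depend on $p$. Letting first $p\to1^+$ and then $\varepsilon\to0$ proves the first identity. Taking $p=1$ and letting $\varepsilon\to0$ proves the second.
\end{proof}

\begin{oss}
In \cite{BLP}, the infimum defining $\lambda^s_{1,p}(\Omega)$ runs over the nonnegative elements of the closure of $C^\infty_0(\Omega)$ in the norm $[\,\cdot\,]_{s,p}+\|\cdot\|_p$. The proof covers that definition as well: the inequality $\lambda^s_{1,p}(\Omega)\,\|u\|_p^p\le[u]_{s,p}^p$ passes to the closure, and the test function of Proposition \ref{prop:upper} is nonnegative.
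\end{oss}

\section{A rate of convergence and the dual formula}
\label{sec:cons}

Since \eqref{sandwich} is explicit, we may also let $r$ depend on $p$.

\begin{coro}
If $\Omega$ is Lipschitz, then
\[
\lambda^s_{1,p}(\Omega)=h_s(\Omega)+O\big((p-1)\,|\log(p-1)|\big)\qquad\mbox{ as }p\to1^+,
\]
with an implied constant depending only on $N$, $s$ and $\Omega$.
\end{coro}

\begin{proof}
For small $r$, the boundary is covered by at most $C_\Omega\,r^{1-N}$ balls of radius $r$. The union $U$ of the concentric balls of radius $2\,r$ contains $\partial\Omega+B_r$. Thus \eqref{sandwich} holds with $\varepsilon=2^{N-s}\,C_\Omega\,r^{1-s}$. With the choice $r^{1-s}=p-1$, the logarithms of both outer terms equal $\log h_s(\Omega)+O\big((p-1)\,|\log(p-1)|\big)$.
\end{proof}

Finally, we recover the nonlocal Max Flow Min Cut Theorem of \cite[Theorem 8.6]{BLP}, whose local version goes back to \cite{St}. The argument is the standard one based on the Hahn--Banach theorem.

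\begin{coro}
Under the assumptions of Theorem \ref{teo:main}, $1/h_s(\Omega)$ is the minimum of $\|\psi\|_{L^\infty}$ among all $\psi\in L^\infty(\R^N\times\R^N)$ such that
\begin{equation}
\label{flow}
\int_{\R^N}\int_{\R^N}\psi(x,y)\,\frac{u(x)-u(y)}{|x-y|^{N+s}}\,dx\,dy=\int_\Omega u\,dx\qquad\mbox{ for every }u\in C^\infty_0(\Omega).
\end{equation}
\end{coro}

\begin{proof}
Set $Ru(x,y)=(u(x)-u(y))\,|x-y|^{-N-s}$, so that $\|Ru\|_{L^1}=[u]_{s,1}$. By Lemma \ref{lm:coarea}, $Ru\mapsto\int_\Omega u\,dx$ is a well-defined linear functional on the subspace $R(C^\infty_0(\Omega))$ of $L^1(\R^N\times\R^N)$, of norm at most $1/h_s(\Omega)$. Its norm is exactly $1/h_s(\Omega)$, because the proof of Theorem \ref{teo:main} with $p=1$ provides nonnegative test functions with $[\varphi]_{s,1}/\|\varphi\|_1\le h_s(\Omega)+C\,\varepsilon$. The solutions of \eqref{flow} are precisely the continuous linear extensions of this functional to $L^1(\R^N\times\R^N)$. No extension has a smaller norm, and by the Hahn--Banach theorem one has the same norm.
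\end{proof}

\end{document}
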